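\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}

\title{\textbf{Sharp remainders and eigenfunction asymptotics\\ in the spectral expansion for the Gauss map}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The densities $L^n\one$ in Gauss's problem on continued fractions can be expanded in eigenfunctions of the Gauss--Kuzmin--Wirsing operator $L$. Nisoli certified the first $50$ terms and bounded the Hardy norm of the remainder by $3.72\times10^{21}\,(1.01\times10^{-21})^{n+1}$.

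We determine the size of every term and every remainder. No term vanishes. For all $N\ge1$ and $n\ge0$, the remainder after $N$ terms is at most $40\sqrt{N+5}\,|\lambda_{N+1}|^{n+1}$, and this is optimal up to an absolute constant. At $N=50$ the gain is more than nineteen orders of magnitude. For the distribution functions the remainder has exact order $|\lambda_{N+1}|^{n+1}/N$. In both cases we find the asymptotic constant.

We also obtain a uniform asymptotic formula for Babenko's functions $\Psi_j$. For large $j$, the $j$th eigenfunction has exactly two zeros in $[0,1]$ if $j$ is odd and exactly three if $j$ is even. The proofs are not computer-assisted.
\end{abstract}

\noindent\textbf{MSC 2020:} 37C30, 11K50 (primary); 47A75, 47A68, 30C15 (secondary).

\section{Introduction and overview}

\paragraph{The spectral expansion in Gauss's problem.}
Let $F_n$ be the distribution function of the $n$th iterate of the Gauss map $x\mapsto\{1/x\}$, started from Lebesgue measure. Then $F_n(x)=\int_0^xL^n\one$, where
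\[
Lf(z)=\sum_{m\ge1}\frac1{(z+m)^2}\,f\Bigl(\frac1{z+m}\Bigr).
\]
As in \cite[\S4]{Nis}, we regard $L$ as a compact operator on the Hardy space $H^2(D_1)$ of the disc $D_1=\{|z-1|<1\}$. The norm of this space is written $\|\cdot\|$. Let $\lambda_1=1,\lambda_2,\dots$ be the nonzero eigenvalues in order of decreasing modulus, with eigenfunctions $v_j$ and Riesz projectors $P_j=\ell_j(\cdot)v_j$. Put $\Psi_j(x)=\int_0^xP_j\one$ and
\[
R_N(n)=L^n\one-\sum_{j\le N}\lambda_j^nP_j\one,
\qquad
\Delta_{N,n}(x)=F_n(x)-\sum_{j\le N}\lambda_j^n\Psi_j(x).
\]
Here $\Psi_1(x)=\log_2(1+x)$. The second term was found by Wirsing \cite{Wir}, and the full series by Babenko \cite{Bab}. The task of approximating $\lambda_j$ and $\Psi_j$ appears in Knuth \cite[\S4.5.3, Exercise 22]{Knu}.

\paragraph{What is known.}
Nisoli \cite[Theorem 1.1]{Nis} certified the first $50$ eigenvalues, eigenfunctions and projectors, and proved
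\begin{equation}\label{eq:nisoli}
\|R_{50}(n)\|\le3.72\times10^{21}\,(1.01\times10^{-21})^{n+1}.
\end{equation}
His computation also shows that $\ell_j(\one)\ne0$ for $j\le50$. Pollicott \cite{Pol} gave another validated method for $\lambda_2$. In the 2026 version of \cite{Alk}, Alkauskas proves that all eigenvalues are simple, alternate in sign and strictly decrease in modulus. He also gives two terms of their asymptotics, the first being $|\lambda_j|\sim\phi^{-2j}$, where $\phi=(1+\sqrt5)/2$.

Information about the eigenvalues does not say whether a given one occurs in Gauss's problem, or with what weight. The classical Hilbert space argument \cite{Bab,MR1,IK} bounds the remainder by a multiple of $|\lambda_{N+1}|^{n-1}$ and gives no lower bound.

\paragraph{Every term and every remainder.}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For every $j\ge1$ we have $\lambda_j\Psi_j'(0)>0$. In particular $\ell_j(\one)\ne0$. As $j\to\infty$,
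\[
\Psi_j'(0)=\sqrt5\,\lambda_j\bigl(1+O(j^{-1/2})\bigr),\qquad
\|P_j\one\|=\sqrt{3j}\,|\lambda_j|\bigl(1+O(j^{-1/2})\bigr).
\]
\item[\textup{(ii)}] There are absolute constants $C_1,C_2>0$ such that, for all $N\ge1$ and $n\ge0$,
\begin{gather*}
C_1\sqrt N\,|\lambda_{N+1}|^{n+1}\le\|R_N(n)\|\le40\sqrt{N+5}\,|\lambda_{N+1}|^{n+1},\\
\frac{C_1}N|\lambda_{N+1}|^{n+1}\le\max_{[0,1]}|\Delta_{N,n}|\le\frac{C_2}N|\lambda_{N+1}|^{n+1}.
\end{gather*}
In particular, $\|R_{50}(n)\|\le300\,(6.6\times10^{-22})^{n+1}$.
\item[\textup{(iii)}] Let $q=(-\phi^{-2})^{n+1}$. As $N\to\infty$, uniformly in $n\ge0$ and $x\in[0,1]$,
\begin{align*}
\|R_N(n)\|&=\sqrt N\,|\lambda_{N+1}|^{n+1}\biggl(\sqrt{\frac{3+2q}{1-q^2}}+O(N^{-1/2})\biggr),\\
\Delta_{N,n}(x)&=\lambda_{N+1}^{n+1}\biggl(\frac{\sqrt5\,x\,e^{-\sqrt5Nx}}{1-q}+O(N^{-3/2})\biggr).
\end{align*}
Hence $\max_{[0,1]}|\Delta_{N,n}|\sim|\lambda_{N+1}|^{n+1}/(e(1-q)N)$.
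\end{enumerate}
\end{theorem}

The bound for $N=50$ is smaller than \eqref{eq:nisoli} by a factor exceeding $10^{19}$, for every $n$.

\paragraph{The functions $\Psi_j$.}
The last formula comes from a description of $\Psi_j$ on the whole interval. Put $T_1z=1/z-1$ and
\begin{gather*}
\eta(z)=\frac{1-z/\phi}{1+\phi z},\qquad
M(s)=(1-e^{-s^2})\exp\Bigl(-\frac1\pi\int_0^\infty\frac{s\log(1-e^{-\theta^2})}{s^2+\theta^2}\,d\theta\Bigr),\\
U_j(x)=5^{1/4}j^{-1/2}\,\eta(x)^j\,M\bigl(5^{1/4}j^{1/2}x\bigr).
\end{gather*}
We shall see that $M(s)=s+O(s^2)$ as $s\downarrow0$ and $M(s)=1+O(1/s)$ as $s\to\infty$.

\begin{theorem}\label{thm:profile}
As $j\to\infty$, uniformly in $x$,
\[
\Psi_j(x)=\begin{cases}
\phantom{-}\lambda_j\,U_j(x)\bigl(1+O(j^{-1/2})\bigr),&0\le x\le\frac34,\\[2pt]
-\lambda_j^2\,U_j(T_1x)\bigl(1+O(j^{-1/2})\bigr),&\frac56\le x\le1,
\end{cases}
\]
and on $[\frac34,\frac56]$ the function $\Psi_j$ is the sum of these two expressions. Let $x_*=(\sqrt{21}-3)/2=[0;\overline{1,3}]$. For all sufficiently large $j$:
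\begin{enumerate}
\item[\textup{(i)}] If $j$ is even, then $\Psi_j<0$ on $(0,1)$. If $j$ is odd, then $\Psi_j$ has exactly one zero in $(0,1)$, at $x_*+O(j^{-3/2})$.
\item[\textup{(ii)}] The eigenfunction $v_j$ has exactly two zeros in $[0,1]$ if $j$ is odd and exactly three if $j$ is even. There is one at distance $\sim1/(\sqrt5j)$ from each endpoint. The third is at $x_*+O(1/j)$.
\end{enumerate}
\end{theorem}

Thus the eigenfunctions do not have the Sturm oscillation property, although the spectrum is real and simple. Their complex zeros are described in Corollary~\ref{cor:zeros}.

\paragraph{The method.}
In the coordinate that linearizes the first branch of the Gauss map, translation by $1$ is the transition matrix of a critical branching process. The eigenvalue equation becomes a Schr\"odinger equation for this process. A coercivity inequality controls the $j$th eigenvector with explicit constants, and a maximum principle shows that $\ell_j(\one)\ne0$. The size of $\ell_j(\one)$ depends on a cancellation among about $\sqrt j$ coefficients. We evaluate it by a Wiener--Hopf argument.

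\paragraph{Related approaches.}
The linearizing coordinate and the matrix $K(i,k)$ below come from Alkauskas \cite{Alk}, whose proof also uses comparison with a Jacobi form. Proposition~\ref{prop:eig} recovers his simplicity and ordering theorem. We include it because we need its explicit bounds. Symmetrization by the Laplace transform is due to Babenko \cite{Bab} and Mayer--Roepstorff \cite{MR1}; see also \cite{BGI}. The use of negative parts follows Beurling--Deny \cite{BD}. The factorization of $1-e^{s^2}$ is the classical one for the Gaussian random walk \cite{Spi,CP}.

\paragraph{Organization.}
Section~\ref{sec:energy} sets up the energy space. Section~\ref{sec:explicit} proves the statements that hold explicitly for every index. Section~\ref{sec:WH} contains the Wiener--Hopf analysis, and Section~\ref{sec:asym} completes the proofs of both theorems.

\section{Energy-space framework for the Gauss--Kuzmin--Wirsing operator}\label{sec:energy}

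\subsection{Golden coordinates and branch geometry}

Put $r=\phi^{-2}$, $\rho=-r$, $d_k=-\rho^k$, $\Omega=\{\Re z>-\frac12\}$ and
\[
\xi(z)=\frac{z-1/\phi}{z+\phi},\qquad\beta(w)=\frac{1+2w/\phi}{2\phi-w}=w+\frac{(1-w)^2}{2\phi-w}.
\]
The map $\xi$ sends $\Omega$ onto the unit disc and $D_1$ onto $\{|w|<r\}$. It satisfies
\[
\xi\Bigl(\frac1{1+z}\Bigr)=\rho\,\xi(z),\quad\xi(z+1)=\beta(\xi(z)),\quad\xi'=\frac{(1-\xi)^2}{\sqrt5},\quad\xi(0)=\rho,\quad\xi(1/z)=\eta(z).
\]
We expand functions holomorphic on $D_1$ as $f=\sum_{k\ge1}f_ke_k$, where $e_k=\xi^{k-1}\xi'$. We identify $f$ with the sequence $(f_k)$ and set $f_0=0$. For example, $\one_k=\sqrt5\,k$. The term $m=1$ of $L$ sends $e_k$ to $d_ke_k$.

\begin{lemma}\label{lem:norm}
If the $f_k$ are real and $g_k=\rho^kf_k$, then
\[
\|f\|^2=\frac1{\sqrt5}\sum_k\bigl(3g_k^2+2g_kg_{k+1}\bigr)\le\sqrt5\sum_kg_k^2 .
\]
\end{lemma}

\begin{proof}
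The function $y=\xi/\rho$ maps $D_1$ onto the unit disc. We have $f=y'\sum g_ky^{k-1}$ and $y'=-(\phi+y/\phi)^2/\sqrt5$, so $|y'|=(3+2\Re y)/\sqrt5$ on the boundary. Change variables in $\frac1{2\pi}\int_{\partial D_1}|f|^2|dz|$.
\end{proof}

Define $K(i,k)$ by $\beta(w)^i=\sum_{k\ge0}K(i,k)w^k$.

\begin{lemma}\label{lem:kernel}
For $i\ge1$, $K(i,\cdot)$ is a strictly positive probability distribution with mean $i$ and variance $2i/\sqrt5$. It is nondecreasing on $0\le k\le i-1$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $\beta$ are positive, $\beta(1)=\beta'(1)=1$, and $\beta''(1)=2/\sqrt5$. This gives the first claim.

The sequence $K_k=K(i,k)$ is a convolution of two-term and geometric sequences, so it is log-concave. The identity $(2\phi+3w-2w^2/\phi)(\beta^i)'=5i\beta^i$ gives
\[
5iK_{k+1}=2\phi(k+2)K_{k+2}+3(k+1)K_{k+1}-(2k/\phi)K_k .
\]
If $K_{k+1}<K_k$, then $K_{k+2}<K_{k+1}$ by log-concavity. Hence $5i<5k+4\phi+3<5(k+2)$, so $k\ge i-1$.
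\end{proof}

\subsection{The energy space and self-adjointness}

For $f(z)=\int_0^\infty e^{-t(z+1/2)}\hat f(t)\,dt$ define
\[
\|f\|_0^2=\int_0^\infty|\hat f|^2\frac{dt}t,\qquad
\cD(f)=\int_0^\infty|\hat f|^2dt,\qquad
E(f)=\int_0^\infty|\hat f|^2\,\frac{1-e^{-t}}t\,dt .
\]
By the Paley--Wiener theorems, the first two are the squared norms of the Bergman and Hardy spaces of $\Omega$. These spaces have the orthogonal bases $e_k$ and $\xi^k/(z+\phi)$, respectively, and $f=\sum_{k\ge0}(f_{k+1}-f_k)\xi^k/(z+\phi)$. Therefore
\[
\|f\|_0^2=\sum_{k\ge1}\frac{|f_k|^2}k,\qquad\cD(f)=\frac1{\sqrt5}\sum_{k\ge0}|f_{k+1}-f_k|^2 .
\]
We write $\langle f,g\rangle=\sum f_k\overline{g_k}/k$ whenever the series converges absolutely.

Let $\cE$ be the Hilbert space with squared norm $E$. It contains both spaces above, and finitely supported sequences are dense in it. It embeds continuously in $H^2(D_1)$, and its elements tend to $0$ as $\Re z\to\infty$.

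The translation $Kf=f(\cdot+1)$ multiplies $\hat f$ by $e^{-t}$, so it is self-adjoint for $\|\cdot\|_0$. Since $Ke_i=(\beta(\xi)^i)'/i$, we have $\langle Ke_i,e_k\rangle=K(i,k)/i$. Thus, for $i,k\ge1$ and $f$ holomorphic on $\Omega$,
\begin{equation}\label{eq:K}
\frac{K(i,k)}i=\frac{K(k,i)}k,\qquad(Kf)_i=\sum_{k\ge1}K(i,k)f_k .
\end{equation}
In particular, $K$ fixes the sequence $(k)$, and it sends $(1-w^k)$ to $(1-\beta(w)^k)$ for $0\le w<1$.

\begin{lemma}\label{lem:energy}
Let $f,g\in\cE$.
\begin{enumerate}
\item[\textup{(a)}] $E(f)\ge\|f-Kf\|_0^2+\cD(Kf)$, and $|f_k|^2\le2\phi kE(f)$.
\item[\textup{(b)}] $E(f,g)=\langle f-Kf,g\rangle$ if $\|g\|_0<\infty$, or if the sequence $f-Kf$ decays exponentially.
\item[\textup{(c)}] If the sequence $f$ is real, then its positive and negative parts $f_\pm$ lie in $\cE$, and $E(f_+,f_-)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first inequality follows from $e^{-t}(1-e^{-t})/t\ge e^{-2t}$. For the second, use $|f_k|\le\sqrt k\,\|f-Kf\|_0+(\sqrt5\,k\,\cD(Kf))^{1/2}$ and Cauchy--Schwarz.

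(b) The first case is immediate from the definitions. The second follows by density and (a).

(c) For finitely supported $f$ we have $E(|f|)\le E(f)$, because $K(i,k)\ge0$. The coefficients are continuous functionals, so this extends to all real $f\in\cE$ by density and weak compactness. Finally, $4E(f_+,f_-)=E(|f|)-E(f)$.
\end{proof}

\begin{proposition}\label{prop:sa}
If $f$ is holomorphic on $\Omega$, then $Lf\in\cE$ and
\begin{equation}\label{eq:form}
E(Lf,g)=\sum_{k\ge1}\frac{d_kf_k\overline{g_k}}k\qquad(g\in\cE).
\end{equation}
The operator $L$ is compact and self-adjoint on $\cE$, and injective on $H^2(D_1)$. Its nonzero eigenvalues and their generalized eigenspaces are the same on both spaces.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:energy} there are $\Gamma_k\in\cE$ with $E(\Gamma_k,g)=\overline{g_k}/k$. They satisfy $E(\Gamma_k)\le2\phi/k$ and $\Gamma_k-K\Gamma_k=e_k$. The sequence $d_kf_k$ decays exponentially, so $h=\sum d_kf_k\Gamma_k$ converges in $\cE$. We have
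\[
h(z)-h(z+1)=(z+1)^{-2}f\bigl(1/(z+1)\bigr),
\]
and $h(z+m)\to0$ as $m\to\infty$. Hence $h=Lf$. This proves \eqref{eq:form} and self-adjointness. It also writes $L|_{\cE}$ as a norm-convergent sum of rank-one operators.

For $f\in H^2(D_1)$ we have $|f(z)|\le\|f\|(1-|z-1|^2)^{-1/2}$. So the series for $Lf$ converges locally uniformly on $\Omega$, and $L^2f\in\cE$. The claim about eigenspaces follows. The last display holds with $h=Lf$, which gives injectivity.
\end{proof}

\subsection{A coercivity inequality}

Fix $j\ge1$ and $\mu\ge1$, and let $V$ be multiplication by $V_k=\rho^{k-j}/\mu$. Split $\cD=\cD_-+\cD_+$ into its terms with $k<j$ and its terms with $k\ge j$.

\begin{lemma}\label{lem:coercive}
For real $f\in\cE$ and $g=Kf$,
\[
E(f)-\langle Vf,f\rangle\ge\cD_-(g)+\tfrac34\cD_+(g)+\sum_{k\le j}\frac{(f_k-g_k)^2-V_kf_k^2}k .
\]
\end{lemma}

\begin{proof}
For $k>j$ we have $V_k<1$, and therefore $(f_k-g_k)^2-V_kf_k^2\ge-V_kg_k^2/(1-V_k)$. By Lemma~\ref{lem:energy}(a), it suffices to show that
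\[
\sum_{k>j}\frac{V_k\,g_k^2}{k(1-V_k)}\le\tfrac14\cD_+(g).
\]
Pair $k=j+m$, for $m$ odd, with $k+1$. The pair contributes $g_{k+1}^2/\alpha'-g_k^2/\alpha$, where
\[
\alpha=k(\mu\phi^{2m}+1),\qquad\alpha'=(k+1)(\mu\phi^{2m+2}-1).
\]
By Cauchy--Schwarz this is at most $(g_{k+1}-g_k)^2/(\alpha'-\alpha)$. Finally, $\alpha'-\alpha\ge\phi^4-1+2(\phi^3-2)>4\sqrt5$.
\end{proof}

\section{Explicit enclosures for every index}\label{sec:explicit}

\subsection{Eigenvalue and eigenvector enclosures}

We use one classical numerical fact: $1$ is an eigenvalue of $L$, and all other eigenvalues have modulus less than $0.31$ \cite{Wir,MR2}.

\begin{proposition}\label{prop:eig}
Every $\lambda_j$ is simple, and $\lambda_j=\mu d_j$ with
\begin{equation}\label{eq:delta}
\mu=1+\delta,\qquad0<\delta\le\min\bigl(\phi,\tfrac52j^{-1/2}\bigr).
\end{equation}
The eigenfunction can be normalized as $v_j=\sum b_ke_k$ with $b_k$ real and $b_j=1$. Put $u=\mu Vb$ and $c=\mu Kb$. Then
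\begin{equation}\label{eq:uc}
\mu b=c+u,\qquad u_k=\rho^{k-j}b_k,\qquad c_k=(\mu\rho^{j-k}-1)u_k,\qquad c_j=\delta,
\end{equation}
and
\begin{equation}\label{eq:apriori}
\cD_-(c)+\tfrac34\cD_+(c)+\sum_{k<j}(1-\mu\rho^{j-k})\frac{u_k^2}k\le\frac\delta j .
\end{equation}
\end{proposition}

\begin{proof}
For nonzero $f$ in the span of $e_j,e_{j-2},\dots$ we have $E(Lf,f)/d_j\ge\|f\|_0^2>E(f)$. If instead $f_j=f_{j-2}=\dots=0$, then Lemma~\ref{lem:coercive} with $\mu=1$ gives $E(Lf,f)/d_j\le E(f)$. By the min--max principle, $L/d_j$ has exactly $\lceil j/2\rceil$ eigenvalues above $1$, counted with multiplicity.

So the eigenvalues are simple, and they can be labelled as $\lambda_j=\mu d_j$ with $\mu>1$, and with $\mu\le\phi^4$ if $j\ge3$. Once $\mu\le\phi^2$ is proved, this labelling is the one by decreasing modulus.

By \eqref{eq:form}, a real eigenvector $b$ satisfies
\begin{equation}\label{eq:weak}
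E(b,g)=\langle Vb,g\rangle\quad(g\in\cE),\qquad b-Kb=Vb .
\end{equation}
Lemma~\ref{lem:coercive} with $f=\mu b$ gives \eqref{eq:apriori} with right side $\delta b_j^2/j$. The weights $1-\mu\rho^{j-k}$, for $1\le k<j$, lie in $[0,1+\mu r]$. Thus $b_j=0$ would force $Kb=0$, and hence $b=0$. We may therefore take $b_j=1$, and \eqref{eq:uc} follows from \eqref{eq:weak}.

For any $\tau>0$, telescoping $c_{k+1}^2-c_k^2$ and using \eqref{eq:uc}--\eqref{eq:apriori} gives
\[
\delta^2\le\sqrt5(1+\tau)\cD_-(c)+\frac1\tau\sum_{k<j}c_k^2
\le\frac\delta j\max\Bigl\{\sqrt5(1+\tau),\ \frac{(1+\mu r)(j-1)}\tau\Bigr\}.
\]
If $j\delta>\sqrt5$, let $\tau\uparrow j\delta/\sqrt5-1$. We obtain
\begin{equation}\label{eq:quad}
j\delta\,(j\delta-\sqrt5)\le\sqrt5\,(1+\mu r)(j-1),
\end{equation}
which is trivially true if $j\delta\le\sqrt5$.

If $\delta\ge\phi$, then $1+\mu r\le2\delta/\phi$, and \eqref{eq:quad} gives $\phi j^2-5j+2\sqrt5/\phi\le0$. This fails for $j\ge3$. For $j\le2$, the bound $\delta\le\phi$ follows from the numerical fact above.

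Hence $1+\mu r\le2$ in \eqref{eq:quad}. At $t=\frac52\sqrt j$, the expression $t(t-\sqrt5)-2\sqrt5(j-1)$ is a quadratic in $\sqrt j$ with discriminant $\frac{445}4-50\sqrt5<0$, and it is positive. Therefore $j\delta<\frac52\sqrt j$.
\end{proof}

From now on, $\mu,\delta,V,b,c,u$ refer to the $j$th eigenpair.

\begin{lemma}\label{lem:bounds}
We have $\sum_{k<j}(j/k)u_k^2\le\phi\delta$ and $\sum_k(c_{k+1}-c_k)^2\le3\delta/j$. If $j\ge2$ and $m\ge1$, then
\[
|c_{j\pm m}|\le\delta+\sqrt{3m\delta/j}\le5\sqrt{m/j},\qquad
|u_{j-m}|\le5\phi\sqrt{m/j},\qquad
|u_{j+m}|\le t_m/\sqrt j,
\]
where $t_m=5\sqrt m\,r^m/(1-\rho^m)$. Moreover, $\sum t_m^2<3.7$ and $\sum_{m\text{ even}}t_m<1.5$.
\end{lemma}

\begin{proof}
Since $\mu\le\phi^2$, the weights in \eqref{eq:apriori} are at least $1-\mu r^2\ge1/\phi$. Also $4\sqrt5/3<3$. The bounds now follow from \eqref{eq:delta}--\eqref{eq:apriori} and Cauchy--Schwarz. For the two sums, note that $t_1,\dots,t_4$ are less than $1.382$, $1.208$, $0.458$, $0.218$, and that $t_{m+1}\le0.43\,t_m$ for $m\ge4$.
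\end{proof}

\subsection{Positivity of the spectral coefficients}

Put $\omega=\sum_ku_k$. The $v_j$ form an orthogonal basis of $\cE$. Expand $L\one$ in this basis and apply $P_j$. By \eqref{eq:form} we have $E(L\one,v_j)=\sqrt5\,d_j\omega$. Evaluating the series for $v_j$ at $0$ as well, we find
\begin{equation}\label{eq:ell}
\ell_j(\one)=\frac{\sqrt5\,\omega}{\mu E(v_j)},\qquad v_j(0)=\sqrt5\,d_j\,\omega .
\end{equation}

\begin{proposition}\label{prop:positive}
For every $j\ge1$ we have $b_k\ge0$ for all $k>j$, and $\omega>0$.
\end{proposition}

\begin{proof}
Write $b=b'+b''$, with $b'$ supported on $k\le j$ and $b''$ on $k>j$.

\emph{A positive source.} By Lemma~\ref{lem:bounds} and $\delta\le\phi$,
\[
\sum_{k<j}|b_k|=\sum_{m=1}^{j-1}r^m|u_{j-m}|\le\Bigl(\frac{\phi^2}{\phi^4-1}\Bigr)^{1/2}=5^{-1/4}<1 .
\]
Lemma~\ref{lem:kernel} then gives
\begin{equation}\label{eq:source}
(Kb')_i\ge(1-5^{-1/4})K(i,j)>0\qquad(i>j).
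\end{equation}

\emph{Maximum principle.} Test \eqref{eq:weak} with $g=(b'')_-$. The supports of $b'$, $(b'')_+$ and $g$ are disjoint. By Lemma~\ref{lem:energy}(b),(c) and \eqref{eq:source},
\[
E(g)-\langle Vg,g\rangle=-\langle Kb',g\rangle+E\bigl((b'')_+,g\bigr)\le0 .
\]
Lemma~\ref{lem:coercive} forces $\cD(Kg)=0$, so $g=0$.

\emph{A subsolution of linear growth.} Since $\beta(\frac12)>\frac12>r$, we can choose $C>0$, depending on $j$, with $C(\beta(\frac12)^k-2^{-k})\ge k|V_k|$ for all $k\ge1$. Put
\[
f_k=k-j-C(1-2^{-k}),\qquad h_k=\max(f_k,0)\qquad(k\ge1).
\]
Then $h_k\le k$, and $h_k=0$ for $k\le j$. By the remark after \eqref{eq:K}, $(Kh)_k\ge(Kf)_k\ge f_k+k|V_k|$. Also $Kh\ge0$. Considering the cases $h_k>0$ and $h_k=0$, we get
\[
\chi:=Kh-h+Vh\ge0 .
\]

The sequence $\tilde h_k=k-h_k$ equals $j+C(1-2^{-k})$ for large $k$. So $\tilde h\in\cE$, and $\tilde h-K\tilde h=Kh-h$ decays exponentially. By \eqref{eq:weak} and Lemma~\ref{lem:energy}(b), $\langle Vb,\tilde h\rangle=\langle b,Kh-h\rangle$. Hence
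\[
\omega/\mu=\langle Vb,h+\tilde h\rangle=\langle b,\chi\rangle=\langle b'',\chi\rangle+\langle Kb',h\rangle .
\]
The first term is nonnegative, and the second is positive by \eqref{eq:source}.
\end{proof}

By \eqref{eq:ell}, $\lambda_j\Psi_j'(0)=5d_j^2\omega^2/E(v_j)>0$. This is the first assertion of Theorem~\ref{thm:main}(i).

\subsection{The explicit remainder bound}

Although $u_j=1$, the sum $\omega$ is small.

\begin{lemma}\label{lem:omega}
For $j\ge2$ we have $\omega\le4/\sqrt j$.
\end{lemma}

\begin{proof}
Let $\nu_k=\min(k,j)$. As a function, $\nu=(1-\xi^j)/\sqrt5$, so $t\hat\nu=j\hat e_j/\sqrt5$. We have $\hat u=\mu(1-e^{-t})\hat b$ and $\hat c=\hat u/(e^t-1)$. Also $\langle u,\nu\rangle=\mu E(b,\nu)$ and $\delta=c_j=\sqrt5\,\cD(c,\nu)$. Subtracting gives
\[
\sqrt5\,\langle u,\nu\rangle-\delta=[u,e_j],\qquad
[f,g]:=j\int_0^\infty\Bigl(\frac1t-\frac1{e^t-1}\Bigr)\hat f\,\hat g\,\frac{dt}t .
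\]
The factor in parentheses is positive and at most $\min\{\frac12,(1-e^{-t})/t\}$. Let $Z$ have law $K(j,\cdot)$. By Lemma~\ref{lem:kernel},
\[
[e_j,e_j]\le\sqrt5\,E(\nu,e_j)=\frac{\sqrt5}j\,\mathbb E(j-Z)_+\le\frac{\sqrt5}{2j}\sqrt{\operatorname{Var}Z}\le\frac{1.06}{\sqrt j}.
\]
For $u'=u-e_j$, Lemma~\ref{lem:bounds} gives $[u',u']\le\frac12(\phi\delta+3.7/j)\le3.34/\sqrt j$. So $[u',e_j]\le1.89/\sqrt j$ by Cauchy--Schwarz.

By Proposition~\ref{prop:positive}, $u_{j+m}\le0$ for odd $m>0$. Thus
\[
\omega-\langle u,\nu\rangle=\sum_{m\ge1}\frac m{j+m}\,u_{j+m}\le\frac{1.5}{\sqrt j}.
\]
Altogether, $\sqrt j\,\omega\le(2.5+1.06+1.89)/\sqrt5+1.5<4$.
\end{proof}

\begin{proposition}\label{prop:upper}
For $j\ge2$ we have $\|P_j\one\|\le14\sqrt{j+4}\,|\lambda_j|$. For $N\ge1$ and $n\ge0$,
\[
R_N(n)=\sum_{j>N}\lambda_j^nP_j\one,\qquad\|R_N(n)\|\le40\sqrt{N+5}\,|\lambda_{N+1}|^{n+1}.
\]
\end{proposition}

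\begin{proof}
Let $S=\sum_{k\le j}u_k^2\ge1$. Lemma~\ref{lem:energy}(a) gives $E(v_j)\ge\|Vb\|_0^2\ge S/(j\mu^2)$. Lemmas~\ref{lem:norm} and~\ref{lem:bounds} give $\|v_j\|\le5^{1/4}r^j(S+3.7/j)^{1/2}$. By \eqref{eq:ell} and Lemma~\ref{lem:omega},
\[
\|P_j\one\|\le4\cdot5^{3/4}\sqrt{j+3.7}\,|\lambda_j|,
\]
and $4\cdot5^{3/4}<14$.

So $\sum_jP_j\one$ converges absolutely. Its image under $L$ is the expansion of $L\one$ in $\cE$. Since $L$ is injective, the sum is $\one$. This gives the series for $R_N(n)$.

Put $J=N+1$. For $m\ge1$ we have $|\lambda_{J+m}|\le r^{m-1}|\lambda_J|$ by \eqref{eq:delta}, and $\sqrt{J+m+4}\le(1+m/12)\sqrt{J+4}$. Summing over $m$ gives the constant $14(1+\phi+\phi^2/12)<40$.
\end{proof}

For $N=50$, \eqref{eq:delta} gives $|\lambda_{51}|\le1.351\,\phi^{-102}<6.6\times10^{-22}$, and $40\sqrt{55}<300$. This proves the numerical bound in Theorem~\ref{thm:main}(ii).

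\section{Wiener--Hopf analysis of the eigenvectors}\label{sec:WH}

From now on $j$ is large, $\lambda=\lambda_j$, and implied constants are independent of $j$. Put $\eps=5^{1/4}j^{-1/2}$, so that $j\eps^2=\sqrt5$. Then $\mu=1+O(\eps)$, and by Lemma~\ref{lem:bounds}, for $m\ge1$,
\begin{equation}\label{eq:small}
|u_{j-m}|+|b_{j+m}|\lesssim\eps\sqrt m,\qquad
|b_{j-m}|+|u_{j+m}|\lesssim\eps\sqrt m\,r^m,\qquad
\sum_{k\ne j}u_k^2\lesssim\eps .
\end{equation}

\subsection{Generating functions}

Let $\Phi(z)=j\int_0^zv_j$ and $G=\Phi\circ\xi^{-1}$. Thus $G(w)=\sum_k(j/k)b_k(w^k-\rho^k)$. By the eigenvalue equation, $\lambda(\Phi(z+1)-\Phi(z))-\Phi(1/(z+1))$ has derivative zero. It tends to $0$ as $z\to+\infty$, so it vanishes. In other words,
\begin{equation}\label{eq:fe}
\Phi(z)=\lambda\bigl(\Phi(1/z)-\Phi(T_1z)\bigr),\qquad
G(\rho y)=\mu\rho^j\bigl(G(y)-G(\beta(y))\bigr)
\end{equation}
for $z\in D_1$ and $|y|<1$. Define $\cA(w)=w^{-j}G(w)$ and $\cB(y)=\cA(\rho y)/\mu$. Then
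\begin{equation}\label{eq:AB}
\cB(y)=\cA(y)-y^{-j}G(\beta(y))\quad(0<|y|<1),\qquad\cB(1)=0,\qquad\cB'(1)=j\omega/\mu .
\end{equation}

\begin{lemma}\label{lem:outer}
Fix $R_0\in(r,\frac12]$. For $R_0\le|w|<1$,
\[
|\cA(w)-1|+|\cB(1/w)-1|\lesssim\frac{\eps+\eps^{3/2}(1-|w|)^{-1/2}}{|1-w|}.
\]
Moreover,
\begin{equation}\label{eq:max}
|G(w)|\lesssim R^j(1-R)^{-3/2}\qquad(|w|\le R,\ R_0\le R<1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma_k=(j/k)c_k$ for $k\ge1$, and $\gamma_k=0$ for $k\le0$. We use $\mu b=c+u$, the bounds \eqref{eq:small}, the inequality $j/(j-m)\le1+m$, and $G(0)=O(j^2r^j)$. They give
\[
\cA(w)-1=\mu^{-1}\sum_{m\ge1}\gamma_{j+m}w^m+O(\eps).
\]
By Lemma~\ref{lem:bounds},
\[
\sum_{k\ge j/2}(\gamma_{k+1}-\gamma_k)^2\lesssim\eps^3+\sum_{k\ge j/2}\frac{j^2}{k^4}\,(\eps^2+k\eps^3)\lesssim\eps^3 .
\]
Multiply $\sum_m\gamma_{j+m}w^m$ by $1-w$ and apply Cauchy--Schwarz. Since $\gamma_j=O(\eps)$, this gives the bound for $\cA$. The maximum principle then gives \eqref{eq:max}.

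For $k\ge1$, the $k$th Taylor coefficient of $G\circ\beta$ is $\gamma_k/\mu$. Since $\beta(\frac12)<\frac35$, Cauchy's estimate and \eqref{eq:max} give $|\gamma_k|\lesssim(3/5)^j2^k$. This is exponentially small for $k\le j/2+1$. So the sum of $(\gamma_{k+1}-\gamma_k)^2$ over all $k$ is $O(\eps^3)$.

Also $G(0)/(\mu\rho^j)=G(0)-G(\beta(0))=O(2^{-j})$, by \eqref{eq:fe} and \eqref{eq:max}. Hence
\[
\cB(1/w)-1=-\mu^{-1}\sum_{m\ge1}\gamma_{j-m}w^m+O(\eps),
\]
and we conclude as for $\cA$.
\end{proof}

\subsection{The limiting factorization}

\begin{lemma}\label{lem:factor}
There are holomorphic functions $A$ on $\Re s>0$ and $B$ on $\Re s<1.7$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $B=(1-e^{s^2})A$ on the common strip.
\item[\textup{(b)}] $A$ has no zeros. The only zero of $B$ is $s=0$, and $B'(0)=-1$.
\item[\textup{(c)}] As $s\to\infty$, $A(s)=1+O(1/|s|)$, and $B(s)=1+O(1/|s|)$ in $\Re s\le\frac32$.
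\item[\textup{(d)}] $A(s)=1/s+O(1)$ near $0$, and $M(s)=(1-e^{-s^2})A(s)$ for $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $W(s)=(1-e^{s^2})(s^2-4)/s^2$ is even, holomorphic and zero-free in $|\Re s|<\sqrt\pi$. It is positive on the imaginary axis, and $W(0)=4$. The logarithm that is real on this axis is even and is $O(|s|^{-2})$ at infinity. For $\Re s>-1.7$ put
\[
\psi(s)=\frac1{2\pi i}\int_{-1.7-i\infty}^{-1.7+i\infty}\frac{\log W(\zeta)}{s-\zeta}\,d\zeta .
\]
Then $\psi(s)=O(1/|s|)$ in $\Re s\ge-\frac32$. Cauchy's formula gives $\log W(s)=\psi(s)+\psi(-s)$ for $|\Re s|<1.7$, so $\psi(0)=\log2$. Take
\[
A(s)=(1+2/s)\,e^{-\psi(s)},\qquad B(s)=\frac s{s-2}\,e^{\psi(-s)} .
\]
Only the formula for $M$ remains to be checked. Move the contour to the imaginary axis and use $\frac1\pi\int_0^\infty\frac{s\log(1+4/\theta^2)}{s^2+\theta^2}\,d\theta=\log(1+2/s)$.
\end{proof}

Put $A_j(s)=\cA(e^{-\eps s})$ and $B_j(s)=\cB(e^{-\eps s})$.

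\begin{proposition}\label{prop:WH}
Uniformly for $|s|\le1/(4\eps)$,
\[
A_j(s)=A(s)(1+O(\eps))\quad(\Re s\ge\tfrac34),\qquad
B_j(s)=B(s)(1+O(\eps))\quad(\Re s\le\tfrac54).
\]
\end{proposition}

\begin{proof}
Write $s=\sigma+i\tau$ and $y=e^{-\eps s}$. Let $Q$ be the square $|\sigma|,|\tau|\le1/(2\eps)$. In $Q$, Lemma~\ref{lem:outer} gives
\begin{equation}\label{eq:scaled}
|A_j(s)-1|\lesssim\frac{1+\sigma^{-1/2}}{|s|}\quad(\sigma>0),\qquad
|B_j(s)-1|\lesssim\frac{1+|\sigma|^{-1/2}}{|s|}\quad(\sigma<0).
\end{equation}

\emph{Large $|\tau|$.} Let $s\in Q$ with $0<\sigma\le\frac32$ and $|\tau|\ge j^{1/8}$. For some absolute $a>0$,
\[
|\beta(y)|\le\beta(|y|)\,\frac{2\phi-|y|}{|2\phi-y|}\le\beta(|y|)\,e^{-aj^{-3/4}} .
\]
Also $(\beta(|y|)/|y|)^j=O(1)$. By \eqref{eq:AB} and \eqref{eq:max},
\begin{equation}\label{eq:far}
|B_j(s)-A_j(s)|\lesssim j^{9/8}e^{-aj^{1/4}} .
\end{equation}

\emph{Small $|\tau|$.} Let $\sigma\in\{\frac12,\frac32\}$ and $|\tau|\le j^{1/8}$. Then $\log(\beta(y)/y)=(s^2/j)(1+O(\eps|s|))$. So $\beta(y)=e^{-\eps\tilde s}$ with $\tilde s=s+O(\eps|s|^2)$, and
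\[
y^{-j}G(\beta(y))=e^{s^2}\bigl(1+O(\eps|s|^3)\bigr)A_j(\tilde s).
\]
By \eqref{eq:scaled} and Cauchy's estimate, $A_j$ and $A_j'$ are bounded between $s$ and $\tilde s$. Therefore
\begin{equation}\label{eq:near}
|B_j(s)-(1-e^{s^2})A_j(s)|\lesssim\eps|s|^3e^{-\tau^2}.
\end{equation}

\emph{Cauchy's formula.} Cut $Q$ along $\sigma=\sigma_0$, where $\sigma_0\in\{\frac12,\frac32\}$. Put $H=A_j/A-1$ on the right rectangle and $H=B_j/B-1$ on the left one. Both functions are holomorphic, because $B_j(0)=0$.

The jump of $H$ across the cut is $\pm(B_j-(1-e^{s^2})A_j)/B$. By \eqref{eq:far} and \eqref{eq:near}, its $L^1$ norm is $O(\eps)$. On $\partial Q$ we have $|H|\lesssim\eps(1+|\sigma|^{-1/2})$, by \eqref{eq:scaled}, \eqref{eq:far} and Lemma~\ref{lem:factor}(c). So $\int_{\partial Q}|H|\,|ds|=O(1)$.

Add the Cauchy integrals over the two rectangles. This gives $H(s)=O(\eps)$ whenever $|s|\le1/(4\eps)$ and $|\sigma-\sigma_0|\ge\frac14$. The two choices of $\sigma_0$ give the two claims.
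\end{proof}

\begin{corollary}\label{cor:coeff}
We have $\omega=(\eps/\sqrt5)(1+O(\eps))$ and $\ell_j(\one)=j\eps(1+O(\eps))$. Hence $\Psi_j=\eps(1+O(\eps))\Phi$, and the asymptotic formulas of Theorem~\ref{thm:main}\textup{(i)} hold.
\end{corollary}

\begin{proof}
By \eqref{eq:AB} and Proposition~\ref{prop:WH}, $-\eps j\omega/\mu=B_j'(0)=-1+O(\eps)$. By \eqref{eq:small}, $\mu E(v_j)=\langle u,b\rangle=(1+O(\eps))/j$. By \eqref{eq:small} and Lemma~\ref{lem:norm}, $\|v_j\|^2=r^{2j}(3/\sqrt5+O(\eps))$. Now apply \eqref{eq:ell}.
\end{proof}

\section{Eigenfunction asymptotics and the expansion of $F_n(x)$}\label{sec:asym}

\subsection{The boundary layer at the origin}

\begin{lemma}\label{lem:layer}
For $0\le x\le\frac1{10}$ we have $\Phi(x)=\lambda\,\eta(x)^jM(j\eps x)(1+O(\eps))$.
\end{lemma}

\begin{proof}
Write
\[
y(x)=\frac{\xi(x)}\rho=\frac{1-\phi x}{1+x/\phi}=e^{-\eps s},\qquad\eta(x)=\beta(y)=e^{-\eps\tilde s},\qquad s_0=j\eps x .
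\]
Then $0\le\tilde s\le s\le1/(4\eps)$, and both $s$ and $\tilde s$ equal $s_0(1+O(x))$. Since
\begin{equation}\label{eq:ratio}
\frac y\eta=\frac{1-\phi^2x^2}{1-x^2/\phi^2},
\end{equation}
we have $(y/\eta)^j=\exp(-s_0^2(1+O(x^2)))\le e^{-s_0^2}$. By \eqref{eq:fe},
\begin{equation}\label{eq:two}
\Phi(x)=-\lambda y^jB_j(s)=\lambda\bigl(\eta^jA_j(\tilde s)-y^jA_j(s)\bigr).
\end{equation}

If $s\le1$, then $x=O(\eps)$. The claim follows from the first expression in \eqref{eq:two}, Proposition~\ref{prop:WH}, and $B(s)=-e^{s^2}M(s)$.

If $s\ge1$, then $\tilde s\ge\frac34$ and $(y/\eta)^j=e^{-s_0^2}+O(\eps)\le\frac12$. Since $A'(s)=O(s^{-2})$, both $A_j(s)$ and $A_j(\tilde s)$ equal $A(s_0)(1+O(\eps))$. The claim follows from the second expression.
\end{proof}

\subsection{Asymptotics away from the endpoints}

Let $D'=T_1^{-1}D_1=\{|z-\frac23|<\frac13\}$. On $\Omega$ define
\[
g_0=\xi,\qquad g_1=\rho\,\eta\,1_{D_1},\qquad g_2=\rho^2(\eta\circ T_1)\,1_{D'},\qquad\fm=\max_i|g_i|,
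\]
where $1_{D_1}$ and $1_{D'}$ are indicator functions.

\begin{proposition}\label{prop:bulk}
Locally uniformly in $\Omega\setminus\{0,1\}$,
\[
\Phi=g_0^j-g_1^j-g_2^j+O(\eps\,\fm^j).
\]
\end{proposition}

\begin{proof}
All estimates in this proof are locally uniform. By Lemma~\ref{lem:outer},
\begin{equation}\label{eq:s1}
\Phi=\xi^j(1+O(\eps))+O\bigl((2/5)^j\bigr)\qquad\text{on }\Omega .
\end{equation}

\emph{Step 1: $\Phi=\xi^j(1+O(\eps))$ near every point of $\Omega\setminus D_1$ other than $0$.}
Outside $\overline{D_1}$ this is Lemma~\ref{lem:outer}. A point of $\partial D_1\setminus\{0\}$ has $\xi=\rho y_0$ with $|y_0|=1$ and $|\beta(y_0)|<1$. Near $y_0$, the term $y^{-j}G(\beta(y))$ in \eqref{eq:AB} is exponentially small. So Lemma~\ref{lem:outer} gives $|\cB(y)-1|\lesssim\eps\bigl||y|-1\bigr|^{-1/2}$ on both sides of the unit circle. Averaging over small discs gives $\cB=1+O(\eps)$ near $y_0$.

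\emph{Step 2: the half-plane $\Re z>\frac12$.} We claim that there
\begin{equation}\label{eq:s2}
\Phi=\xi^j(1+O(\eps))+O(6^{-j}).
\end{equation}
By Step 1 we may assume $z\in D_1$. Then $1/z\in D_1$ as well. Apply \eqref{eq:s1} to both terms of \eqref{eq:fe}, and use $\rho\,\xi(T_1z)=\xi(z)$ and $2r/5<1/6$.

\emph{Step 3: the disc $D_1$.} Here $\Re(1/z)>\frac12$, so \eqref{eq:fe} and \eqref{eq:s2} give
\begin{equation}\label{eq:s3}
\Phi(z)=-g_1(z)^j(1+O(\eps))+O\bigl((r/6)^j\bigr)-\lambda\Phi(T_1z).
\end{equation}
Near a point of $D_1\setminus D'$ other than $1$, Step 1 gives $-\lambda\Phi(T_1z)=g_0^j(1+O(\eps))$. For $z\in D'$, apply \eqref{eq:s3} at $T_1z$ and \eqref{eq:s1} at $T_1^2z$. This gives
\[
-\lambda\Phi(T_1z)=g_0^j(1+O(\eps))-g_2^j(1+O(\eps))+O\bigl((r/6)^j\bigr).
\]

We have $|\beta(y)|\ge\frac15$ for $|y|\le\frac15$. So $\fm\ge r/5$ on $D_1$, and the terms $O((r/6)^j)$ are admissible errors. Finally, $|g_1/g_0|$ stays away from $1$ and below it near each point of $\partial D_1\setminus\{0\}$. The same holds for $|g_2/g_0|$ near each point of $\partial D'\setminus\{1\}$. So the indicator functions do not affect uniformity.
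\end{proof}

\begin{corollary}\label{cor:zeros}
As $j\to\infty$, the zeros of $v_j$ accumulate in $\Omega$ only at $0$, at $1$, and on the algebraic arcs where the maximum defining $\fm$ is attained more than once. Near $0$ these arcs lie on the lemniscate $|3z^2-1|=1$. The zero counting measures, divided by $j$, converge vaguely in $\Omega$ to $\frac1{2\pi}\Delta\log\fm$.
\end{corollary}

\begin{proof}
Near any other point, $\Phi=\pm g_i^j(1+O(\eps))$ for a nonvanishing M\"obius map $g_i$. By Cauchy's estimate, $v_j=\pm g_i^{j-1}g_i'(1+O(\eps))$, which is nonzero. By \eqref{eq:ratio}, the equation $|g_0|=|g_1|$ on $D_1$ is $|3z^2-1|=1$.

The subharmonic functions $j^{-1}\log|v_j|$ are locally uniformly bounded above, by \eqref{eq:max}, and converge almost everywhere to $\log\fm$. Such a sequence is precompact in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}, so it converges there. Now take Laplacians.
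\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
\emph{The dominant term.} By \eqref{eq:ratio}, $|g_1|>|g_0|$ for $0<x<\sqrt{2/3}$. On $(0,1)$, $\eta$ decreases and exceeds $r^2$. On $(\frac13,1)$, $\eta\circ T_1$ increases from $-r^3$ to $1$. The equation $\eta(x)=r\,\eta(T_1x)$ reduces to $x^2+3x-3=0$, whose positive root is $x_*<\sqrt{2/3}$. Also $(g_2/g_0)(x)=(g_1/g_0)(T_1x)$. Hence $g_1$ alone is dominant on $(0,x_*)$, $g_2$ alone is dominant on $(x_*,1)$, and $|g_0|<\fm$ throughout $(0,1)$.

Lemma~\ref{lem:layer}, Proposition~\ref{prop:bulk} and Corollary~\ref{cor:coeff} now give the asymptotic formula, except near $x=1$.

\emph{The formula near $1$.} Put $x'=T_1x$. By \eqref{eq:fe} we have $\Phi(1)=0$ and
\begin{equation}\label{eq:at1}
-\Phi(x)/\lambda=\Phi(x')-\lambda\,y(x')^j\Lambda(x'),\qquad\Lambda(x'):=\frac{\Phi(1+x')}{\lambda\,y(x')^j}.
\end{equation}
Since $\xi(1)=r^2<\frac16<r$, \eqref{eq:s2} shows that $\Lambda$ is exponentially small in a fixed complex disc about $0$. Also $\Lambda(0)=0$. So Lemma~\ref{lem:layer}, applied at $x'$, gives the formula near $1$.

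The formula shows that the zeros of $\Phi$ in $(0,1)$ tend to $x_*$. By Corollary~\ref{cor:zeros}, the zeros of $\Phi'$ in $[0,1]$ lie near $0$, $x_*$ or $1$. It remains to count them.

\emph{Zeros near $x_*$.} Write $\Phi=\Phi_1+\Phi_2$, with $\Phi_1=\lambda\Phi(1/z)$ and $\Phi_2=-\lambda\Phi(T_1z)$. The term $g_0$ is dominant at $1/x_*$, and $g_1$ is dominant at $T_1x_*$. So in a fixed complex disc about $x_*$,
\[
\Phi_1=\lambda\,\eta^j(1+O(\eps)),\qquad\Phi_2=-\lambda^2(\eta\circ T_1)^j(1+O(\eps)).
\]
Put $\Theta=r(\eta\circ T_1)/\eta$. Then $\Theta(x_*)=1$ and $\Theta'(x_*)>0$, and
\[
\Phi_2/\Phi_1=(-1)^j\Theta^j(1+O(\eps)),\qquad\Phi_2'/\Phi_1'=(-1)^{j+1}p\,\Theta^j(1+O(\eps)).
\]
Here $p$ is a fixed analytic function, positive on the real axis, and the errors are holomorphic. Both quotients are therefore strictly monotone on a fixed real interval about $x_*$.

For odd $j$, the first quotient equals $-1$ exactly once, at $x_*+O(\eps/j)$, and the second is positive. For even $j$, the first is positive, and the second equals $-1$ exactly once, at $x_*+O(1/j)$.

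\emph{Zeros near the endpoints.} We use \eqref{eq:two}. For $s\ge1$,
\[
\Phi'=\lambda j\,\eta^jA(s_0)\bigl(\eta'/\eta-(y/\eta)^j\,y'/y+O(\eps)\bigr).
\]
Both logarithmic derivatives equal $-\sqrt5+O(x)$, and $(y/\eta)^j\le\frac12$. So $\Phi'\ne0$ if $x$ is below a small fixed constant.

For $0<s\le1$, Proposition~\ref{prop:WH} gives
\[
\frac d{ds}\log|\Phi|=\frac1s-j\eps+O(1),
\]
where the error term has bounded derivative. This has exactly one zero. It satisfies $s\sim1/(j\eps)$, that is, $x\sim1/(\sqrt5j)$. Also $\Phi'(0)\ne0$.

The same argument applies near $1$, because \eqref{eq:at1} only adds $\Lambda$ to $B_j(s)$ and to $A_j(s)$ in \eqref{eq:two}.
\end{proof}

\subsection{Sharp remainders}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:positive} and Corollary~\ref{cor:coeff}. The explicit bounds in (ii) were proved in Section~\ref{sec:explicit}.

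\emph{Part \textup{(iii)}.} Put $J=N+1$, and let $\eps$ refer to the index $J$. By \eqref{eq:delta}, $\lambda_{J+m}/\lambda_J=\rho^m(1+O(\eps))$. For fixed $C$ and small $\eps$, the quantity $n(r(1+C\eps))^n$ is bounded. So, uniformly in $m,n\ge0$,
\begin{equation}\label{eq:powers}
(\lambda_{J+m}/\lambda_J)^n=\rho^{mn}+O(\eps).
\end{equation}
By Corollary~\ref{cor:coeff}, $\ell_{J+m}(\one)/\ell_J(\one)=1+O(\eps(1+m))$.

Insert these estimates and \eqref{eq:small} in the series for $R_N(n)$. Its coefficients satisfy
\[
\rho^kR_N(n)_k=\lambda_J^n\,\ell_J(\one)\,\rho^J(a_k+a_k'),
\]
where $a_{J+m}=q^m$ for $m\ge0$, $a_k=0$ for $k<J$, and
\[
\sum_k(a_k')^2\lesssim\eps,\qquad|a_k'|\lesssim\eps(1+|k-J|).
\]
In Lemma~\ref{lem:norm}, the terms involving $a'$ therefore contribute $O(\eps)$. Also $\sum(3a_k^2+2a_ka_{k+1})=(3+2q)/(1-q^2)$. Since $\ell_J(\one)^2=\sqrt5\,J(1+O(\eps))$, the first formula follows.

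We have $M(s)=s+O(s^2)$ for all $s>0$. On $[0,1]$ we have $\log\eta(x)=-\sqrt5\,x+O(x^2)$ and $\eta(x)\le e^{-x}$. Hence
\[
\bigl|U_j(x)-\sqrt5\,xe^{-\sqrt5jx}\bigr|\lesssim(\sqrt j\,x^2+jx^3)e^{-jx}\lesssim j^{-3/2}.
\]
By Theorem~\ref{thm:profile}, $\Psi_j(x)=\lambda_j(\sqrt5\,xe^{-\sqrt5jx}+O(j^{-3/2}))$ uniformly on $[0,1]$. Replacing $j=J+m$ by $N$ in the exponent changes the bracket by $O((m+1)N^{-2})$. Summing $\lambda_j^n\Psi_j$ over $j\ge J$ with \eqref{eq:powers} gives the second formula.

\emph{The remaining bounds in \textup{(ii)}.} For $N$ beyond some $N_0$ they follow from (iii). Fix $N\le N_0$. By (i),
\[
P_{N+1}R_N(n)=\lambda_{N+1}^nP_{N+1}\one\ne0 ,
\]
so $R_N(n)\ne0$ for every $n$. Moreover, $\lambda_{N+1}^{-n}R_N(n)$ converges in $H^2(D_1)$ to $P_{N+1}\one\ne0$ as $n\to\infty$. Any continuous norm on $H^2(D_1)$ is therefore bounded above and away from zero on this sequence. Apply this to $\|\cdot\|$ and to $f\mapsto\max_{x\in[0,1]}|\int_0^xf|$.
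\end{proof}

\section{Discussion}

\paragraph{Comparison with the certified data.}
The large constant in \eqref{eq:nisoli} comes from a resolvent bound of about $6\times10^{41}$ on a separating circle. Estimating the terms individually avoids this loss. The computation in \cite[\S5.5]{Nis} also gives $\|R_{50}(0)\|\le6.138\times10^{-21}$. This agrees well with Theorem~\ref{thm:main}(iii), whose main term at $n=0$ is $\phi\sqrt{50}\,|\lambda_{51}|\approx6.4\times10^{-21}$. It is observed in \cite[\S5.4]{Nis} that $|\ell_j(\one)|$ behaves like $|\lambda_j|$. For unit eigenvectors, Theorem~\ref{thm:main}(i) shows that the precise law has the additional factor $\sqrt{3j}$.

\paragraph{Limitations.}
We compute no new digits of any eigenvalue. The constant $40$ is not optimal: the asymptotic constant lies between $\phi$ and $1.84$, depending on $n$. We have not evaluated $C_1$, $C_2$ or the implied constants. The zero counts in Theorem~\ref{thm:profile} are proved only for large $j$, and we do not know the first index from which they hold.

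\end{document}
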